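\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\sfd}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cP}{\mathcal P}
\newcommand{\clP}[1]{\overline{\mathcal P_{#1}}^{\,\square}}
\newcommand{\Lip}{\mathrm{Lip}_1}

\title{A Short Proof of the Representation of Pyramids\\ by Extended Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gromov's pyramids compactify the space of metric measure spaces. Extended metric measure spaces enlarge the same class in a different way, by letting the distance be finer than the topology that carries the measure. Gigli, Suzuki and Vincini proved that every pyramid is represented by an extended metric measure space, that the representative of a concentrated pyramid is unique, and that uniqueness can fail otherwise.

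We give a short, elementary proof of all three statements. Existence follows from Lusin's theorem and Dini's covering argument, applied directly to a dominating map. Uniqueness is proved independently of existence and uses only the compactness of bounded sequences of real $1$-Lipschitz functions. Non-uniqueness already occurs on the coin-tossing space. A variant of that example shows that the spaces dominated by an extended metric measure space need not form a box-closed set, which settles a point left open by the same authors.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

\paragraph{Pyramids.}
Pyramids are the limit objects of Gromov's geometric theory of measure concentration \cite[Chapter~$3\frac12$]{Gro99}, which is developed in detail in \cite{Shi16}. By an \emph{mm-space} we mean a complete separable metric space together with a Borel probability measure. The set $\mathcal X$ of their isomorphism classes carries the box distance $\square$ and the Lipschitz order $\prec$, both recalled in Section~\ref{s:pre}. A set $\cP\subset\mathcal X$ is a \emph{pyramid} when
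\begin{itemize}
\item[(P1)] it is nonempty and closed for $\square$;
\item[(P2)] it contains every mm-space dominated by one of its members;
\item[(P3)] any two of its members are dominated by a third.
\end{itemize}
A pyramid is \emph{concentrated} when the spaces $\mathcal L_1(Y)$, $Y\in\cP$, of $1$-Lipschitz functions modulo constants form a Gromov--Hausdorff precompact family.

\paragraph{Extended metric measure spaces.}
Following \cite{AGS14}, an \emph{emm-space} $X=(X,\tau,\sfd,\mm)$ consists of a Polish space $(X,\tau)$, a Borel probability measure $\mm$, and a complete distance $\sfd$ with values in $[0,\infty]$. The distance must be lower semicontinuous for $\tau\times\tau$ and induce a topology at least as fine as $\tau$. The Lipschitz order makes sense for such spaces, and we put
\[
\cP_X:=\{Y\in\mathcal X: Y\prec X\}.
\]

\subsection{Main result}

We prove the following theorem of Gigli, Suzuki and Vincini, which is the first main result of \cite{GSV26}.

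\begin{theorem}[Pyramid representation]\label{t:main}\
\begin{itemize}
\item \textup{(Theorem~\ref{t:ex})} Each pyramid equals $\clP X$ for some emm-space $X$.
\item \textup{(Theorem~\ref{t:un})} If the pyramid $\cP$ is concentrated, then the emm-space $X$ with $\cP=\clP X$ is unique up to emm-isomorphism, and $\cP=\cP_X$.
\item \textup{(Example~\ref{e:nonun})} There are non-isomorphic emm-spaces $X_1,X_2$ for which $\clP{X_1}$ and $\clP{X_2}$ are the same, non-concentrated, pyramid.
\end{itemize}
\end{theorem}

Whether $\cP_X$ is always $\square$-closed is left open in \cite[Section~1.3]{GSV26}. Example~\ref{e:noncl} shows that it is not.

\subsection{Overview of the proof}

To our knowledge, the only earlier proof is the one in \cite{GSV26}. We keep its choice of representative, an inverse limit, and its plan of deriving uniqueness from mutual domination. What we remove is the approximation theory on which both parts rest there.

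\paragraph{Existence.}
Let $X$ be the inverse limit of an increasing sequence $(Z_n)$ in $\cP$. The issue is to show that every mm-space $Y\prec X$ lies in $\cP$. In \cite{GSV26} one first replaces $Y$ by a finite-dimensional space. One then approximates measurable Lipschitz functions by continuous ones, using an extension theorem of Matou\v skov\'a's type \cite{Mat00}, and these by cylinder functions, using an adapted Kuratowski embedding. We work with the map $X\to Y$ itself. It is continuous on a compact set of almost full measure, and by compactness it is $1$-Lipschitz there, up to an error $\varepsilon$, for the distance of a single $Z_n$. This already puts $Y$ within $\varepsilon$ of $\cP$.

\paragraph{Uniqueness.}
In \cite{GSV26}, the compactness of $\mathcal L_1(X)$ is deduced from the inverse limit theorem of \cite{SY26}, the approximation just described, and a Hausdorff convergence lemma. We observe that finitely many $1$-Lipschitz functions on $X$ are the coordinates of a member of $\cP_X$, so packing bounds pass from $\cP$ to $X$ at once. After that we use only bounded real functions. No tightness argument, compactness theorem for $\ell^\infty$-valued maps or calculus of $\square$-suprema is then needed, and one proposition gives both $\cP=\cP_X$ and mutual domination.

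\paragraph{Non-uniqueness.}
The Gaussian spaces used in \cite{GSV26} are told apart by the spectra of their Laplacians, which requires the invariance of Cheeger energies. Our two spaces are told apart by the values of their distances.

\subsection{Further remarks}

\paragraph{Related work.}
Several ingredients are known, and we reprove them to keep the argument complete. Lemma~\ref{l:mcs} rests on McShane's formula \cite{McS34} with an additive error, as in \cite[Lemma~5.4]{Shi16}. Domination with additive errors is studied systematically in \cite{Nak24,Yok26}. Lemma~\ref{l:coord} is due to Suzuki and Yokota \cite[Lemma~2.10]{SY26}, and our proof is a shortened form of theirs. The sequence $(Z_n)$ is that of \cite[Lemma~7.14]{Shi16}, and monotone approximation of an extended distance by continuous semidistances is a basic device of \cite{AES16}. The recurrence in Proposition~\ref{p:anti} comes from the classical proof that an isometric self-embedding of a compact metric space is onto, a fact used for the same purpose in \cite{GSV26}. The shift in Example~\ref{e:nonun} is borrowed from the Gaussian example of \cite{GSV26}.

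\section{Preliminaries}\label{s:pre}

\subsection{Definitions and standard facts}

All maps and sets are taken to be Borel. This is no restriction, since measurable maps into Polish spaces, and measurable sets, can be made Borel by a change on a null set.

\paragraph{Lipschitz order.}
A \emph{domination} between emm-spaces is a map $\varphi:X\to Y$ such that $\varphi_\#\mm_X=\mm_Y$ and
\[
\sfd_Y(\varphi(x),\varphi(x'))\le\sfd_X(x,x')\qquad x,x'\in E,
\]
for some set $E$ of full measure. We write $Y\prec X$ if a domination exists. If equality holds on $E\times E$, then $\varphi$ is an \emph{emm-isomorphism} and we write $X\cong Y$. Compositions of dominations are dominations. Between mm-spaces, a domination agrees a.e.\ with a $1$-Lipschitz map from $\operatorname{supp}\mm_X$ to $\operatorname{supp}\mm_Y$, by density and completeness. So these notions extend the usual ones.

\paragraph{Observables.}
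Let $\Lip(X)$ be the set of real functions on $X$ that are $1$-Lipschitz on some set of full measure. It is stable under a.e.\ limits and under pull-back by dominations. Let
\[
\sfd_{\rm KF}(f,g):=\inf\{\varepsilon>0:\mm(|f-g|>\varepsilon)\le\varepsilon\},
\qquad
\delta(f,g):=\inf_{c\in\R}\sfd_{\rm KF}(f,g+c).
\]
The space $\mathcal L_1(X)$ is $\Lip(X)$ modulo constants and a.e.\ equality, with the distance $\delta$. Note that $\delta(f,g)$ depends only on the joint law of $(f,g)$.

\paragraph{Box distance.}
A \emph{parameter} of a probability space is a measure-preserving map into it from $[0,1)$ with Lebesgue measure. For mm-spaces $Y,Z$, the number $\square(Y,Z)$ is the infimum of those $\varepsilon>0$ for which there are parameters $\beta$ of $Y$ and $\alpha$ of $Z$, and a set $K\subset[0,1)$ of measure at least $1-\varepsilon$, with
\[
|\sfd_Y(\beta(s),\beta(t))-\sfd_Z(\alpha(s),\alpha(t))|\le\varepsilon\qquad s,t\in K.
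\]

\paragraph{Standard facts.}
Besides basic probability theory, including Kolmogorov's extension theorem and zero--one law, we use only the following textbook results.
\begin{itemize}
\item[(F1)] $(\mathcal X,\square)$ is a separable metric space, and every Polish probability space has a parameter \cite[Chapter~4]{Shi16}.
\item[(F2)] (Lusin) Let $\varphi$ be a Borel map from a Polish probability space to a Polish space, and let $\varepsilon>0$. Every set of full measure contains a compact set $K$ of measure at least $1-\varepsilon$ such that $\varphi|_K$ is continuous \cite[17.11, 17.12]{Kec95}.
\item[(F3)] The projection of a Borel subset of a product of two Polish spaces is measurable for the completion of every Borel probability measure \cite[21.10]{Kec95}.
\item[(F4)] (Lusin--Souslin) An injective Borel map from a Borel subset of a Polish space to a Polish space has Borel image and Borel inverse \cite[15.2]{Kec95}. In particular, $\cong$ is symmetric.
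\end{itemize}

\subsection{Two lemmas on Lipschitz functions}

\begin{lemma}[Removing an additive error]\label{l:mcs}
Let $\alpha:\Omega\to Z$ and $\beta:\Omega\to Y$ be measure-preserving maps from a Polish probability space to mm-spaces. Let $0<\varepsilon<1$, let $K\subset\Omega$ have measure at least $1-\varepsilon$, and suppose that
\begin{equation}\label{e:err}
\sfd_Y(\beta(s),\beta(t))\le\sfd_Z(\alpha(s),\alpha(t))+\varepsilon\qquad s,t\in K.
\end{equation}
Then:
\begin{itemize}
\item[\rm(a)] for each $1$-Lipschitz $g:Y\to\R$ there is a $1$-Lipschitz $\hat g:Z\to\R$ with $0\le g\circ\beta-\hat g\circ\alpha\le\varepsilon$ on $K$;
\item[\rm(b)] there is an mm-space $Y'\prec Z$ with $\square(Y,Y')\le\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put
\[
\hat g(z):=\inf_{s\in K}\bigl(g(\beta(s))+\sfd_Z(z,\alpha(s))\bigr).
\]
Let $z=\alpha(t)$ with $t\in K$. The term $s=t$ equals $g(\beta(t))$, and by \eqref{e:err} every term is at least $g(\beta(t))-\varepsilon$. This gives the two bounds. Being an infimum of $1$-Lipschitz functions that is finite at one point, $\hat g$ is finite and $1$-Lipschitz everywhere.

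(b) The formula $\rho(z,z'):=\sup_g|\hat g(z)-\hat g(z')|$ defines a semidistance $\rho\le\sfd_Z$. Since $\sfd_Y(y,y')=\sup_g|g(y)-g(y')|$, part (a) gives
\[
|\rho(\alpha(s),\alpha(t))-\sfd_Y(\beta(s),\beta(t))|\le\varepsilon\qquad s,t\in K.
\]
Let $Y'$ be the completed metric quotient of $(Z,\rho)$. The natural map $q:Z\to Y'$ is $1$-Lipschitz with dense image, so $Y'$ with the measure $q_\#\mm_Z$ is an mm-space dominated by $Z$. If $\iota$ is a parameter of $\Omega$, then the parameters $\beta\circ\iota$ and $q\circ\alpha\circ\iota$ and the set $\iota^{-1}(K)$ show that $\square(Y,Y')\le\varepsilon$.
\end{proof}

\begin{lemma}[Coordinates, cf.\ \cite{SY26}]\label{l:coord}
On every emm-space $X$ there are Borel functions $g_k:X\to[0,R_k]$, with $R_k<\infty$ and $k\in\N$, and a set $X_0$ of full measure such that
\[
\sfd(x,y)=\sup_k|g_k(x)-g_k(y)|\qquad x,y\in X_0.
\]
\end{lemma}

\begin{proof}
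Consider the countably many $1$-Lipschitz functions $g_{U,r}:=\min\{r,\sfd(\cdot,U)\}$, where $r\in\N$ and $U$ runs through a countable base of nonempty $\tau$-open sets. They are measurable by (F3), because $\{\sfd(\cdot,U)<t\}$ is the projection of the Borel set $\{(x,u)\in X\times U:\sfd(x,u)<t\}$.

Let $0\le t<\sfd(x,y)$. The set $\{\sfd(\cdot,y)>t\}$ is $\tau$-open, so it contains a basic set $U\ni x$. For $r\ge t$ we get $g_{U,r}(x)=0$ and $g_{U,r}(y)\ge t$. Hence these functions satisfy the formula everywhere. Replace them by Borel versions and discard a null set.
\end{proof}

\section{Representation of general pyramids}

\subsection{Existence of a representative}

\begin{theorem}[Existence]\label{t:ex}
Each pyramid $\cP$ equals $\clP X$ for some emm-space $X$.
\end{theorem}

\begin{proof}
\emph{The space.} Let $(Y_n)$ be a $\square$-dense sequence in $\cP$. By (P3) there are $Z_n\in\cP$ with $Y_n\prec Z_n\prec Z_{n+1}$. After replacing each $Z_n$ by the support of its measure, we have measure-preserving $1$-Lipschitz maps $p_n:Z_{n+1}\to Z_n$. Let
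\[
X:=\Bigl\{x\in\prod_n Z_n: x_n=p_n(x_{n+1})\text{ for all }n\Bigr\}.
\]
This is a closed subset of a Polish product, and $\tau$ is its relative topology. By Kolmogorov's theorem, $X$ carries a probability measure $\mm$ under which each $x_n$ has law $\mm_{Z_n}$.

The semidistances $\sfd_n(x,y):=\sfd_{Z_n}(x_n,y_n)$ are continuous and nondecreasing in $n$. So $\sfd:=\sup_n\sfd_n$ is a lower semicontinuous extended distance whose topology is at least as fine as $\tau$. A $\sfd$-Cauchy sequence converges coordinatewise to a point of $X$, and then in $\sfd$ by lower semicontinuity. Thus $X$ is an emm-space. Since $Y_n\prec Z_n\prec X$ for all $n$, we have $\cP\subset\clP X$.

\smallskip
\emph{The reverse inclusion.} Let $\varphi:X\to Y$ be a domination of an mm-space $Y$, and let $0<\varepsilon<1$. By (F2) there is a $\tau$-compact set $K$, with $\mm(K)\ge1-\varepsilon$, such that $\varphi|_K$ is both $\tau$-continuous and $1$-Lipschitz. The sets
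\[
\bigl\{(x,y)\in K\times K:\ \sfd_Y(\varphi(x),\varphi(y))<\sfd_n(x,y)+\varepsilon\bigr\},\qquad n\in\N,
\]
are open in $K\times K$, increase with $n$, and cover $K\times K$. By compactness one of them is all of $K\times K$. For that $n$, Lemma~\ref{l:mcs}(b) applies with $\Omega=X$, $\alpha(x)=x_n$ and $\beta=\varphi$. It gives $Y'\prec Z_n$ with $\square(Y,Y')\le\varepsilon$, and $Y'\in\cP$ by (P2). As $\varepsilon$ is arbitrary and $\cP$ is closed, $Y\in\cP$. Therefore $\clP X\subset\cP$.
\end{proof}

\subsection{Examples}

For a sequence $a=(a_n)_{n\ge1}$ in $[\frac12,1]$, let $C_a$ be $\{0,1\}^\N$ with the product topology, the fair coin-tossing measure and the distance
\[
\sfd_a(x,y):=\sup_n a_n|x_n-y_n|.
\]
This distance is lower semicontinuous. Distinct points are at least $\frac12$ apart, so it is complete and induces the discrete topology. Hence $C_a$ is an emm-space.

\begin{example}[Non-uniqueness]\label{e:nonun}
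Let $X_1:=C_{(1,1,1,\dots)}$ and $X_2:=C_{(\frac12,1,1,\dots)}$. The identity $X_1\to X_2$ is a domination, and so is the shift $X_2\to X_1$, $x\mapsto(x_2,x_3,\dots)$. Hence $\cP_{X_1}=\cP_{X_2}$.

A set of full measure in $X_2$ meets its image under the flip of the first coordinate, so it contains two points at distance $\frac12$. The distance of $X_1$ takes only the values $0$ and $1$. Hence $X_1\not\cong X_2$.

It remains to see that $\cP_{X_1}$ is a pyramid. By (F1) and binary expansion, every mm-space receives a measure-preserving map from $X_1$. It follows that $\cP_{X_1}$ consists of the mm-spaces whose support has diameter at most $1$. Property (P2) is clear, and (P3) follows by taking products with the maximum distance. For (P1), note that $\square(Y,\cP_{X_1})<\varepsilon$ implies $\mm_Y^{\otimes2}(\sfd_Y>1+\varepsilon)\le2\varepsilon$. This pyramid is not concentrated, by Theorem~\ref{t:un} below.
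\end{example}

The next example is not needed for Theorem~\ref{t:main}.

\begin{example}[$\cP_X$ need not be closed]\label{e:noncl}
Let $X:=C_a$ with $a_n=n/(n+1)$, and let $D_r$ consist of two points of mass $\frac12$ at distance $r$. The $n$-th coordinate shows that $D_{a_n}\prec X$, and $\square(D_{a_n},D_1)\le1-a_n$. So $D_1\in\clP X$.

Suppose that $\varphi:X\to D_1$ is a domination, $1$-Lipschitz on a set $E$ of full measure. After shrinking $E$, we may assume that it is invariant under the countable group of flips of finitely many coordinates. Points of one orbit are at distance less than $1$, so $\varphi$ is constant on each orbit in $E$. The two fibres of $\varphi|_E$ are then tail events of probability $\frac12$, against the zero--one law. Thus $D_1\notin\cP_X$.
\end{example}

\section{Concentrated pyramids}

Concentration enters only through the following Arzel\`a--Ascoli property of an emm-space $X$:
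\begin{equation}\label{AA}\tag{AA}
\text{every uniformly bounded sequence in $\Lip(X)$ has an a.e.\ convergent subsequence.}
\end{equation}

\subsection{Compactness of observables}

\begin{lemma}\label{l:AA}
If $\cP_X$ is contained in a concentrated pyramid $\cP$, then $X$ satisfies \eqref{AA}.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Each $\mathcal L_1(Y)$, $Y\in\cP$, is at Gromov--Hausdorff distance less than $\varepsilon/4$ from one of finitely many compact spaces. Its $\varepsilon$-separated subsets therefore have at most $N(\varepsilon)$ elements, where $N(\varepsilon)$ does not depend on $Y$.

Let $f_1,\dots,f_N\in\Lip(X)$ be $\varepsilon$-separated for $\delta$. The mm-space
\[
Y:=\bigl(\R^N,\|\cdot\|_\infty,(f_1,\dots,f_N)_\#\mm\bigr)
\]
belongs to $\cP_X$. Its coordinate functions have the same joint law as the $f_i$, so they are $\varepsilon$-separated in $\mathcal L_1(Y)$. Hence $N\le N(\varepsilon)$, and $\mathcal L_1(X)$ is totally bounded.

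Now let $(f_n)\subset\Lip(X)$ be uniformly bounded. Passing to a subsequence, we may assume $\delta(f_n,f_{n+1})<2^{-n}$. Choose constants $c_n$ inductively so that $\sfd_{\rm KF}(f_n+c_n,f_{n+1}+c_{n+1})<2^{-n}$. By Borel--Cantelli, $f_n+c_n$ converges a.e. Evaluating at one point of convergence shows that $(c_n)$ is bounded. Along a subsequence on which $c_n$ converges, $f_n$ converges a.e.
\end{proof}

\subsection{Uniqueness of the representative}

\begin{proposition}[From inclusion to domination]\label{p:dom}
Let $X,Y$ be emm-spaces. If $X$ satisfies \eqref{AA} and $\cP_Y\subset\clP X$, then $Y\prec X$.
\end{proposition}

\begin{proof}
Take $g_k:Y\to[0,R_k]$ and $Y_0$ from Lemma~\ref{l:coord}. We shall find $f_k\in\Lip(X)$ such that $F:=(f_k)_k$ and $G:=(g_k)_k$ have the same law on $\R^\N$.

Give $Q_n:=\prod_{k\le n}[0,R_k]$ the maximum distance and the law of $(g_1,\dots,g_n)$. Then $Q_n\in\cP_Y$, so $\square(Q_n,Z_n)<2^{-n}$ for some $Z_n\in\cP_X$. Let $\beta_n$ and $\alpha_n$ be parameters of $Q_n$ and $Z_n$ witnessing this. Apply Lemma~\ref{l:mcs}(a) to the coordinate functions of $Q_n$, and truncate the $k$-th resulting function to $[0,R_k]$. We obtain a $1$-Lipschitz map $h_n:Z_n\to Q_n$ with
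\[
\|h_n\circ\alpha_n-\beta_n\|_\infty\le2^{-n}\quad\text{outside a set of measure at most }2^{-n}.
\]
Composing $h_n$ with a domination $X\to Z_n$ gives functions $f_{n,1},\dots,f_{n,n}\in\Lip(X)$, with $0\le f_{n,k}\le R_k$, whose joint law is that of $h_n\circ\alpha_n$. Hence, if $u$ is a continuous function on $Q_k$ with modulus of continuity $\omega$, then for $n\ge k$
\begin{equation}\label{e:law}
\Bigl|\int u(f_{n,1},\dots,f_{n,k})\,d\mm_X-\int u(g_1,\dots,g_k)\,d\mm_Y\Bigr|
\le\omega(2^{-n})+2^{1-n}\|u\|_\infty.
\end{equation}
By \eqref{AA} and a diagonal argument, there is a subsequence along which $f_{n,k}$ converges a.e.\ to some $f_k\in\Lip(X)$, for every $k$. Passing to the limit in \eqref{e:law}, we see that $F$ and $G$ have the same finite-dimensional laws. So $F_\#\mm_X=G_\#\mm_Y$.

The map $G$ is injective on $Y_0$. By (F4), $G(Y_0)$ is Borel and the inverse $H:G(Y_0)\to Y_0$ is Borel. Since the laws agree, $F\in G(Y_0)$ a.e., and the a.e.\ defined map $\varphi:=H\circ F$ sends $\mm_X$ to $\mm_Y$. Finally $g_k\circ\varphi=f_k$, so for $x,x'$ in a set of full measure
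\[
\sfd_Y(\varphi(x),\varphi(x'))=\sup_k|f_k(x)-f_k(x')|\le\sfd_X(x,x').\qedhere
\]
\end{proof}

\begin{proposition}[From mutual domination to isomorphism]\label{p:anti}
Let $\varphi:X\to Y$ and $\psi:Y\to X$ be dominations between emm-spaces. If $X$ satisfies \eqref{AA}, then $\varphi$ is an emm-isomorphism.
\end{proposition}

\begin{proof}
Let $T:=\psi\circ\varphi$ and let $f\in\Lip(X)$ be bounded. By \eqref{AA} there are $n_1<n_2<\cdots$ such that $f\circ T^{n_j}$ converges a.e., hence in $L^1$. Put $l_j:=n_{j+1}-n_j\ge1$. Since $T$ preserves $\mm_X$,
\[
\|f\circ T^{l_j}-f\|_{L^1}=\|f\circ T^{n_{j+1}}-f\circ T^{n_j}\|_{L^1}\longrightarrow0.
\]
Now $f\circ T^{l_j}=h_j\circ\varphi$, where $h_j:=f\circ T^{l_j-1}\circ\psi\in\Lip(Y)$. Taking an a.e.\ convergent subsequence, we get
\[
|f(x)-f(x')|\le\sfd_Y(\varphi(x),\varphi(x'))
\]
for $x,x'$ in a set of full measure. Apply this to the countably many functions that Lemma~\ref{l:coord} provides for $X$. It follows that $\sfd_X(x,x')\le\sfd_Y(\varphi(x),\varphi(x'))$ for $x,x'$ in a set of full measure. The opposite inequality holds because $\varphi$ is a domination.
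\end{proof}

\begin{theorem}[Uniqueness]\label{t:un}
Let $\cP$ be a concentrated pyramid, and let $X,X'$ be emm-spaces with $\clP X=\clP{X'}=\cP$. Then $\cP_X=\cP$ and $X\cong X'$.
\end{theorem}

\begin{proof}
Both spaces satisfy \eqref{AA} by Lemma~\ref{l:AA}. If $Y\in\cP$, then $\cP_Y\subset\cP$ by (P2), so $Y\prec X$ by Proposition~\ref{p:dom}. Thus $\cP_X=\cP$. The same proposition gives $X'\prec X$ and $X\prec X'$, and Proposition~\ref{p:anti} then gives $X\cong X'$.
\end{proof}

Together with Theorem~\ref{t:ex} and Example~\ref{e:nonun}, this proves Theorem~\ref{t:main}.

\end{document}
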